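\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ch}{\mathcal C^h}
\newcommand{\Sh}{\mathcal S^h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}

\title{Rectifiability in Carnot groups: beyond complemented tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

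\begin{document}
\maketitle

\paragraph*{Abstract}
We study $\mathscr P$-rectifiability in arbitrary Carnot groups when the tangent subgroups need not have a complement.

First, we determine the largest class of tangents for which approximate tangents, flat tangent measures, coverings by sets with flat Hausdorff tangents, and $\mathscr P$-rectifiability are all equivalent and give unit density. It consists of the subgroups whose narrow cone sets have no excess Hausdorff dimension. We call them \emph{tame}.

Second, we prove that a subgroup is tame if some closed left-invariant form restricts to a volume form on it, or if it is a Carnot subgroup containing the commutator subgroup. The first condition strictly generalizes being complemented.

Third, in every non-abelian Carnot group we construct $\mathscr P$-rectifiable measures without density, and sets with unique flat tangent measures and zero lower density. As an application, we find exactly the tangents for which the representation theorem of Antonelli and Merlo holds in each Heisenberg group.

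\section{Introduction}

For a subset of $\R^n$ of finite $h$-dimensional measure, having approximate tangent planes, having unique flat tangent measures, and being covered by $C^1$ surfaces are the same property, and this property forces the density to exist \cite{Mat}. In a Carnot group $\G$, planes are replaced by homogeneous subgroups. Mattila, Serapioni and Serra Cassano \cite{MSSC} proved analogous equivalences in the Heisenberg groups $\HH^n$, assuming positive lower density in low codimension. Idu \cite{Idu} removed this assumption for approximate tangents. Horizontal tangents in general homogeneous groups are treated in \cite{IMM}. In arbitrary Carnot groups the theory is built on the following notion, due to Merlo; the notation is recalled in Section~\ref{sec:prel}.

\begin{definition}[$\mathscr P$-rectifiable measures]
A Radon measure $\phi$ on $\G$ is \emph{$\mathscr P_h$-rectifiable} if at $\phi$-almost every $x$ we have $0<\Theta^h_*(\phi,x)\le\Theta^{h,*}(\phi,x)<\infty$, and $\Tan_h(\phi,x)$ consists of multiples of $\Sh\llcorner\V(x)$ for one homogeneous subgroup $\V(x)$ of Hausdorff dimension $h$.
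\end{definition}

Antonelli and Merlo proved that such measures have density when their tangents are complemented \cite{AMd}. Under the same hypothesis, they showed in \cite[Theorem 1.1]{AM} that $\mathscr P_h$-rectifiability of $\Sh\llcorner\Gamma$ is equivalent to the existence of unique flat tangent measures, and to a covering by intrinsically differentiable graphs.

All these results concern complemented subgroups, and in \cite{AMd,AM} the complement is the main tool: the set is projected onto its tangent along it. Many subgroups have no complement, for instance the vertical subgroups of $\HH^n$ of topological dimension at most $n$. The center has received the most attention. Kozhevnikov \cite{Koz} found regular level sets of $C^1_{\rm H}$ maps $\HH^1\to\R^2$ of zero or infinite $2$-dimensional measure. Antonelli and Young showed that curves satisfying a cone condition around the center can have fractional dimension \cite{AY1}, and nevertheless proved the coarea formula for Lipschitz maps $\HH^n\to\R^{2n}$ \cite{AY2}. Our aim is to find out what the complement is really needed for.

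\subsection{Main results}

Fix a Carnot group $\G$ with a left-invariant homogeneous distance, and let $Gr(h)$ be the set of homogeneous subgroups of Hausdorff dimension $h\ge1$. For $\V\in Gr(h)$ put
\[
C_\V(\eps):=\{q\in\G:\dist(q,\V)\le\eps\|q\|\}.
\]
A set $K$ is a \emph{$C_\V(\eps)$-set} if $K\subseteq xC_\V(\eps)$ for all $x\in K$.

\begin{definition}[Tame subgroups]
We call $\V\in Gr(h)$ \emph{tame} if, for some $\eps>0$, every $C_\V(\eps)$-set has Hausdorff dimension at most $h$.
\end{definition}

Tameness does not depend on the distance, and it involves no density or tangent. Our first result says that it is the exact replacement for being complemented. The proof is at the end of Section~\ref{sec:density}.

\begin{theorem}\label{thm:main}
Let $\Gamma\subseteq\G$ be a Borel set with $\Sh(\Gamma)<\infty$. The following are equivalent.
\begin{enumerate}
\item $\Sh\llcorner\Gamma$ is $\mathscr P_h$-rectifiable, with tame tangents.
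\item For $\Sh$-almost every $x\in\Gamma$ there is a tame $\V(x)\in Gr(h)$ such that
\[
\Tan(\Sh\llcorner\Gamma,x)=\{\lambda\Sh\llcorner\V(x):\lambda>0\}.
\]
\item Up to an $\Sh$-null set, $\Gamma$ is covered by countably many compact sets, each having a tame Hausdorff tangent in $Gr(h)$ at $\Sh$-almost all of its points.
\item $\Gamma$ has a tame approximate tangent $\V(x)\in Gr(h)$ at $\Sh$-almost every $x\in\Gamma$.
\end{enumerate}
If they hold, the four tangents agree almost everywhere, and for $\Sh$-almost every $x\in\Gamma$
\begin{equation}\label{eq:concl}
\Theta^h(\Ch\llcorner\Gamma,x)=1,\qquad r^{-h}T_{x,r}(\Ch\llcorner\Gamma)\rightharpoonup\Ch\llcorner\V(x)\quad\text{as }r\to0.
\end{equation}

Conversely, if $\V\in Gr(h)$ is not tame, there is a compact set $\Gamma$ with $0<\Sh(\Gamma)<\infty$ that has approximate tangent $\V$ everywhere and zero lower $h$-density almost everywhere.
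\end{theorem}

Item 4 carries no lower density assumption. Its relation to the other items is left aside in \cite{AM}, even for complemented tangents. For those tangents the sets in item 3 can be taken to be intrinsic Lipschitz graphs, see Remark~\ref{rem:graphs}.

The second result gives algebraic conditions for tameness. We call a homogeneous subgroup $\V$ of topological dimension $k$ \emph{calibrated} if some closed left-invariant $k$-form on $\G$ has non-zero restriction to $\V$. No comass condition is imposed. We call $\V$ a \emph{Carnot subgroup} if its Lie algebra is generated by its horizontal part. The proof of the next statement is at the end of Section~\ref{sec:tame}.

\begin{theorem}\label{thm:tame}
A homogeneous subgroup $\V$ of $\G$ is tame in each of the following cases.
\begin{enumerate}
\item[(i)] $\V$ is calibrated. This includes all complemented subgroups.
\item[(ii)] $\V$ is a Carnot subgroup containing $[\G,\G]$.
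\item[(iii)] $\V$ is a Carnot subgroup and $\G$ has step two.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:tame}(i) together contain \cite[Theorem 1.1]{AM}, and the inclusion is strict. For example, in the quaternionic Heisenberg group $\R^4\times\R^3$ all homogeneous subgroups of codimension two are calibrated and none is complemented. There are also calibrated subgroups with no horizontal direction at all; see Remark~\ref{rem:examples}.

The third result shows that the hypothesis on the tangents cannot simply be deleted from the theorems of \cite{AMd,AM} in any non-abelian group. It is proved in Section~\ref{sec:examples}, together with its corollary.

\begin{theorem}\label{thm:counter}
Let $\G$ be non-abelian. There are $h$ and $\V\in Gr(h)$ with the following property. For every $\vartheta\in[0,1)$ there is a Borel set $\Gamma$ with $0<\Ch(\Gamma)<\infty$ such that, at every $x\in\Gamma$, the Hausdorff tangent of $\Gamma$ is $\V$ and
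\[
\Tan(\Ch\llcorner\Gamma,x)=\{\lambda\Ch\llcorner\V:\lambda>0\},\qquad \Theta^h_*(\Ch\llcorner\Gamma,x)=\vartheta,\qquad\Theta^{h,*}(\Ch\llcorner\Gamma,x)=1 .
\]
\end{theorem}

For $\vartheta>0$ this is a $\mathscr P_h$-rectifiable measure without density. For $\vartheta=0$, items 2 and 3 of Theorem~\ref{thm:main} hold with the word ``tame'' deleted, and item 1 fails.

\begin{corollary}\label{cor:heis}
A non-trivial homogeneous subgroup $\V$ of $\HH^n$ fails to be tame if and only if it is vertical, abelian, and of topological dimension at most $n$. For each such $\V$ there are sets $\Gamma$ as in Theorem~\ref{thm:counter}.
\end{corollary}

So in $\HH^n$ the exact range of the original three-item equivalence is known. It contains the non-abelian subgroups of codimension larger than $n$, which exist for $n\ge3$ and have no complement. In a general group we do not obtain a purely algebraic description of tameness. In particular, we do not know whether all Carnot subgroups are tame in step three or more.

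Let us comment on the proofs. Projections are replaced by a packing inequality for cone sets. The best constant in this inequality, in the limit of small aperture, is either $1$ or $\infty$, so a dimension bound improves itself to a sharp estimate. The passage from sharp packing estimates to densities is in the spirit of Saint Raymond and Tricot \cite{SRT}.

For calibrated subgroups we thread a smooth manifold through a packing and apply Stokes' theorem. Currents were used to study intrinsic Lipschitz graphs in $\HH^n$ by Vittone \cite{Vit}. For Carnot subgroups there may be no calibration. We approximate the set by smooth surfaces, as in \cite{DT}, and show that their area changes by at most a sum of squared $\beta$-numbers. An energy built from the horizontal slope bounds this sum by a small multiple of the area itself. The linear ingredient is Dorronsoro's inequality \cite{Dor,FO}. In \cite{AY2} that inequality, applied in the ambient group, controls almost every fiber of a map. Here we need an estimate on one given set, whose measure is not known to be finite; for related estimates on codimension-one graphs see \cite{CLY}. Finally, the examples of Theorem~\ref{thm:counter} adapt Kozhevnikov's idea \cite{Koz} of changing the measure of a vertical curve by lacunary horizontal oscillations.

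\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups and cones}

We write $\mathfrak g=V_1\oplus\dots\oplus V_\kappa$ for the stratified Lie algebra of $\G$, $0$ for the identity, $\delta_r$ for the dilations, $d$ for the distance, $\|q\|=d(0,q)$, and $B(x,r)$ for closed balls. The Lie algebra $\mathfrak v$ of $\V\in Gr(h)$ is graded. We say that $\V$ is \emph{complemented} if $\mathfrak g=\mathfrak v\oplus\mathfrak l$ for a graded subalgebra $\mathfrak l$. With the Hausdorff distance between unit balls, $Gr(h)$ is a compact metric space \cite[Section 2.3]{AM}.

We use three elementary facts, where $0<\eps\le1$. The first follows from uniform continuity of the group operations on bounded sets, and the others from the triangle inequality.
\begin{itemize}
\item[(C1)] If $q_1,\dots,q_m$ lie in a fixed ball and within distance $\delta$ of $\V$, then $\dist(q_1^{\pm1}\cdots q_m^{\pm1},\V)\to0$ uniformly as $\delta\to0$. In particular, given $\eps'>0$, we have $C_\V(\eps)^{-1}\subseteq C_\V(\eps')$ for small $\eps$.
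\item[(C2)] If $y\notin xC_\V(3\eps)$ and $s=d(x,y)$, then $B(y,\eps s)\subseteq B(x,2s)\setminus xC_\V(\eps)$.
\item[(C3)] The set of $\mathbb W\in Gr(h)$ contained in $C_\V(\eps/4)$ is a neighborhood of $\V$, and $C_{\mathbb W}(\eps/4)\subseteq C_\V(\eps)$ for such $\mathbb W$.
\end{itemize}

\subsection{Densities and tangents}

The spherical and centered Hausdorff measures $\Sh$ and $\Ch$ are normalized so that a ball of radius $r$ contributes $r^h$. They satisfy $\Sh\le\Ch\le2^h\Sh$. The densities $\Theta^h_*(\phi,x)$ and $\Theta^{h,*}(\phi,x)$ are the lower and upper limits of $r^{-h}\phi(B(x,r))$ as $r\to0$, and $\Theta^h$ is their common value. Put $T_{x,r}\phi(E)=\phi(x\delta_rE)$. Then $\Tan_h(\phi,x)$ is the set of weak limits of $r_i^{-h}T_{x,r_i}\phi$ with $r_i\to0$, and $\Tan(\phi,x)$ is the set of non-zero weak limits of $c_iT_{x,r_i}\phi$ with $c_i>0$.

We say that $\V$ is an \emph{approximate tangent} of $\Gamma$ at $x$ if
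\[
\Ch\big(\Gamma\cap B(x,r)\setminus xC_\V(\eps)\big)=o(r^h)\qquad\text{for every }\eps>0 .
\]
It is the \emph{Hausdorff tangent} if $\delta_{1/r}(x^{-1}\Gamma)\to\V$ in the sense of Kuratowski as $r\to0$. In that case $\Gamma\cap B(x,r)\subseteq xC_\V(\eps)$ for every $\eps$ and all small $r$.

We need the following known facts.
\begin{itemize}
\item[(D1)] If $E$ is Borel and $\Ch(E)<\infty$, then $\Theta^{h,*}(\Ch\llcorner E,\cdot)$ equals $1$ at $\Ch$-almost every point of $E$, and $0$ at $\Ch$-almost every point outside $E$. A finite Borel measure concentrated on a Borel set $E$, with upper $h$-density $1$ at every point of $E$, equals $\Ch\llcorner E$. See \cite[2.10.19]{Fed} and \cite[Theorem 3.1]{FSSC}.
\item[(D2)] If $\limsup_{r\to0}\phi(B(x,2r))/\phi(B(x,r))<\infty$ for $\phi$-almost every $x$, then the Vitali covering theorem and the Lebesgue differentiation theorem hold for $\phi$ \cite[Section 3.4]{HKST}. Hence, for bounded Borel $f\ge0$, the blow-ups of $f\phi$ at almost every $x$ are $f(x)$ times those of $\phi$.
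\item[(D3)] For $\V\in Gr(h)$, $\Ch\llcorner\V$ is a Haar measure of $\V$ giving mass $r^h$ to $B(0,r)$. If $\Theta^h(\phi,\cdot)=1$ almost everywhere, then for $\phi$-almost every $x$, any $\nu\in\Tan_h(\phi,x)$ supported in a subgroup $\V\in Gr(h)$ equals $\Ch\llcorner\V$. See \cite[Sections 2.1 and 2.2]{AM}.
\end{itemize}

\section{From approximate tangents to $\mathscr P$-rectifiability}\label{sec:density}

In this section we first show that tameness is equivalent to a sharp packing inequality. We then deduce the existence of the density, and prove Theorem~\ref{thm:main}.

\subsection{Packings of cone sets}

Fix $\V\in Gr(h)$.

\begin{definition}[Packings]
An \emph{$\eps$-packing} is a finite non-empty family of disjoint balls $B(x_i,r_i)$ with $\|x_i\|+r_i\le1$, such that $\{0\}\cup\{x_i\}_i$ is a $C_\V(\eps)$-set. We let $\Lambda_\V(\eps)\in[1,\infty]$ be the supremum of $\sum_ir_i^h$ over all $\eps$-packings.
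\end{definition}

By translation and dilation, if $K$ is a $C_\V(\eps)$-set, $x,x_i\in K$, and the balls $B(x_i,r_i)$ are disjoint, then
\begin{equation}\label{eq:pack}
d(x,x_i)+r_i\le R\ \text{ for all }i\qquad\Longrightarrow\qquad\sum_ir_i^h\le\Lambda_\V(\eps)R^h .
\end{equation}

Packings can be nested. Fix $\lambda\in(0,1)$ and packings $P_1,P_2,\dots$. For a ball $B=B(x,r)$ put $f_B(q)=x\delta_{\lambda r}q$. The \emph{cells of generation $l$} are the balls $f_{B_1}\circ\dots\circ f_{B_l}(B(0,1))$ with $B_k\in P_k$. Let $K$ be the compact set of points lying in a cell of every generation. Suppose that $p,p'$ lie in two different children of a cell of radius $\rho$, corresponding to balls of radii $r,r'$. Since those balls are disjoint,
\begin{equation}\label{eq:sep}
d(p,p')>(1-\lambda)\rho\max\{r,r'\}.
\end{equation}
Write $m(P)$ for the smallest radius in $P$.

\begin{lemma}\label{lem:cantor}
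\begin{enumerate}
\item[(i)] Given $\eps'>0$, there is $\eps=\eps(\eps',\lambda)>0$ such that, if $P_k$ is an $\eps$-packing for all $k>l$, then the part of $K$ in any cell of generation $l$ is a $C_\V(\eps')$-set.
\item[(ii)] Let $s>0$ and $\Pi_l=\prod_{k\le l}\sum_{B(x,r)\in P_k}(\lambda r)^s$. Suppose that the set of $l$ with $\#P_{l+1}\ge2$ is infinite, and that $m(P_{l+1})^s\,\Pi_l\ge c>0$ for all these $l$. Then $\mathcal S^s(K)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may take $l=0$. Every point of $K$ is an infinite product $q_1q_2\cdots$ with $q_k\in C_\V(\eps)$ and $\|q_k\|\le1$, and it is within $\lambda^k$ of the $k$-th partial product. By (C1), its distance from $\V$ tends to $0$ uniformly as $\eps\to0$. The same holds for the sets built from the tails of $(P_k)$.

Let $p\ne p'$ be in $K$. After rescaling the smallest cell containing both, we have $p=x\delta_{\lambda r}a$ and $p'=x'\delta_{\lambda r'}a'$. Here $B(x,r)\ne B(x',r')$ belong to one packing, and $a,a'$ belong to a tail set. With $t=d(p,p')$,
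\[
\delta_{1/t}(p^{-1}p')=(\delta_{\lambda r/t}a)^{-1}\cdot\delta_{1/t}(x^{-1}x')\cdot\delta_{\lambda r'/t}a'.
\]
By \eqref{eq:sep}, $r,r'\le t/(1-\lambda)$. So the three factors are bounded in terms of $\lambda$, and they are uniformly close to $\V$ for small $\eps$. Now apply (C1).

(ii) Let $\nu$ be the probability measure on $K$ giving mass $\rho^s/\Pi_l$ to each cell of generation $l$ and radius $\rho$. The hypothesis shows that $\nu$ has no atoms. If $E\subseteq K$ has at least two points, take the smallest cell containing $E$, of generation $l$ and radius $\rho$. Then $\#P_{l+1}\ge2$, and $\diam E\ge(1-\lambda)\rho\,m(P_{l+1})$ by \eqref{eq:sep}. Thus $\nu(E)\le c^{-1}(1-\lambda)^{-s}(\diam E)^s$, which gives the claim.
\end{proof}

\begin{proposition}\label{prop:01}
The following are equivalent: {\rm(a)} $\V$ is tame; {\rm(b)} $\Lambda_\V(\eps)<\infty$ for some $\eps>0$; {\rm(c)} $\Lambda_\V(\eps)\to1$ as $\eps\to0$.
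\end{proposition}

\begin{proof}
Clearly (c) implies (b). Under (b), by \eqref{eq:pack}, a bounded $C_\V(\eps)$-set contains at most $Cr^{-h}$ points at mutual distance larger than $2r$, for $r\le1$. This gives (a).

Suppose that (c) fails. Since $\Lambda_\V$ is non-decreasing, there is $\lambda<1$ such that for every $\eps$ some $\eps$-packing $P$ satisfies $\sum(\lambda r_i)^h>1$. Choose $s>h$ with $\sum(\lambda r_i)^s=1$, and take $P_k=P$ for all $k$. By Lemma~\ref{lem:cantor}, $K$ has dimension at least $s$, and it is a $C_\V(\eps')$-set with $\eps'$ as small as we wish. So (a) fails.
\end{proof}

\begin{proposition}\label{prop:wild}
If $\V$ is not tame, there is a compact set $\Gamma$ with $0<\Sh(\Gamma)<\infty$ that has approximate tangent $\V$ everywhere and zero lower $h$-density almost everywhere.
\end{proposition}

\begin{proof}
Take $\lambda=1/2$ and $s=h$. By Proposition~\ref{prop:01} there are $(1/k)$-packings $Q_k$ with $\sum(r_i/2)^h\ge2$. Form $(P_l)$ by listing, for $k=1,2,\dots$, first $n_k$ copies of $Q_k$ and then the one-ball packing $\{B(0,1/k)\}$. Each copy of $Q_k$ at least doubles $\Pi_l$. We can therefore choose $n_k$ so large that $\Pi_l\ge m(Q_{k+1})^{-h}$ at the end of the $k$-th block. Lemma~\ref{lem:cantor}(ii) gives $\Sh(K)>0$. By Howroyd's theorem \cite[Theorem 8.19]{Mat}, $K$ contains a compact set $\Gamma$ with $0<\Sh(\Gamma)<\infty$.

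Cells are relatively open in $K$, so Lemma~\ref{lem:cantor}(i) shows that $\V$ is an approximate tangent at every point. Let $x\in\Gamma$, and let $\rho_k$ be the radius of the cell containing $x$ to which $\{B(0,1/k)\}$ is applied. By \eqref{eq:sep}, $K\cap B(x,\rho_k)$ lies in this cell, hence in $B(x,\rho_k/k)$. So the lower density vanishes wherever the upper density is finite.
\end{proof}

\subsection{Existence of the density}

\begin{proposition}\label{prop:density}
Assume item 4 of Theorem~\ref{thm:main}, and let $\mu=\Ch\llcorner\Gamma$. Then $\Theta^h(\mu,x)=1$ for $\mu$-almost every $x$. Moreover, $\mu$-almost all of $\Gamma$ is covered by countably many compact sets $E\subseteq\Gamma$, each admitting $c,r_0>0$ such that $\mu(B(x,r))\ge cr^h$ for $x\in E$ and $r\le r_0$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$. For each tame $\V$, use Proposition~\ref{prop:01} and (C1) to choose $\eps'$ and $\eps<1/2$, depending on $\V$, with
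\[
\Lambda_\V(\eps')\le1+\eta,\qquad C_\V(3\eps)\cup C_\V(3\eps)^{-1}\subseteq C_\V(\eps').
\]
By (C3) and the Lindel\"of property, almost all of $\Gamma$ is covered by countably many of the Borel sets
\[
\Gamma_\V:=\{x\in\Gamma:\mu(B(x,r)\setminus xC_\V(\eps))=o(r^h)\}.
\]
Fix one of them. For any $\tau>0$, almost all of $\Gamma_\V$ is a countable union of compact sets $E$ such that, for some $r_0>0$,
\begin{equation}\label{eq:unif}
\mu(B(x,r)\setminus xC_\V(\eps))\le\tau r^h\qquad\text{for }x\in E,\ r\le r_0 .
\end{equation}

\emph{Step 1: the lower density is positive.} Let $t>0$ be small, depending on $\eps$, and let $\tau<t(\eps/4)^h$. Suppose that $\Theta^h_*(\mu,\cdot)<2^{-h}t$ on a compact set $E$ of positive measure satisfying \eqref{eq:unif}. By (D1) there are $x_0\in E$ and $R<r_0/4$ with $\mu(E\cap B(x_0,R))\ge R^h/2$.

For $x\in E\cap B(x_0,R)$, let $\rho(x)$ be the largest radius $\rho=2^{-k}R$, $k\ge0$, with $\mu(B(x,\rho))<t\rho^h$. It exists by the assumption on the lower density. By maximality,
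\begin{equation}\label{eq:stop}
\mu(B(x,s))\ge t(s/2)^h\qquad\text{for }2\rho(x)\le s\le R .
\end{equation}
Choose points $x_i\in E\cap B(x_0,R)$, with $\rho_i=\rho(x_i)$, such that the balls $B(x_i,\rho_i/5)$ are disjoint and the balls $B(x_i,\rho_i)$ cover $E\cap B(x_0,R)$.

Call $i\neq j$ \emph{neighbors} if $d(x_i,x_j)<2\min\{\rho_i,\rho_j\}/\eps$. Since $d(x_i,x_j)>\max\{\rho_i,\rho_j\}/5$, neighbors have radii within a factor $10/\eps$. By a volume count, each index has fewer than $m=m(\eps)$ neighbors. So the indices split into $m$ classes, none containing two neighbors.

Let $i\ne j$ be in one class, with $\rho_j\le\rho_i$, and let $s=d(x_i,x_j)$. Then $2\rho_j\le\eps s\le R$, so \eqref{eq:stop} gives $\mu(B(x_j,\eps s))>\tau(2s)^h$. By (C2) and \eqref{eq:unif}, $x_j\in x_iC_\V(3\eps)$. The centers in each class therefore form a $C_\V(\eps')$-set. Applying \eqref{eq:pack} with radius $3R$ to each class, we get
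\[
R^h/2\le t\sum_i\rho_i^h\le2\cdot15^h\,m\,t\,R^h .
\]
This is false for small $t$. Hence $\Theta^h_*(\mu,\cdot)>0$ almost everywhere on each $\Gamma_\V$, so almost everywhere on $\Gamma$. In particular (D2) applies to $\mu$.

\emph{Step 2: the sharp bound.} By Step 1, almost all of $\Gamma_\V$ is a countable union of compact sets $E$ with the following properties, for some $c,r_0>0$: we have $\mu(B(x,r))\ge cr^h$ for $x\in E$ and $r\le r_0$; \eqref{eq:unif} holds with $\tau<c(\eps/2)^h$; and $\diam E\le r_0/2$. By (C2), such an $E$ is a $C_\V(3\eps)$-set.

Let $\theta<1/(1+\eta)$ and $E'=\{x\in E:\Theta^h_*(\mu,x)<\theta\}$. Take $x\in E'$ and $0<R<R'$. By the Vitali theorem, almost all of $E'\cap B(x,R)$ is covered by disjoint balls $B(x_i,r_i)$ centered in this set, with $r_i<R'-R$ and $\mu(B(x_i,r_i))<\theta r_i^h$. Applying \eqref{eq:pack} and letting $R'\downarrow R$, we obtain
\[
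\mu(E'\cap B(x,R))\le\theta(1+\eta)R^h .
\]
Thus $\Ch\llcorner E'$ has upper density less than $1$ at every point of $E'$, and $\mu(E')=0$ by (D1). So $\Theta^h_*(\mu,\cdot)\ge1/(1+\eta)$ almost everywhere. Since $\eta$ is arbitrary, (D1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The converse statement is Proposition~\ref{prop:wild}. Put $\mu=\Ch\llcorner\Gamma$.

\emph{1.$\Rightarrow$4. and 2.$\Rightarrow$4.} At almost every $x$ the measures $r^{-h}T_{x,r}(\Sh\llcorner\Gamma)$ are locally bounded as $r\to0$, by (D1). In both cases all their limits are supported in $\V(x)$. So for $\delta,\eps>0$, the mass they give to the compact set $\{\delta\le\|q\|\le1,\ \dist(q,\V(x))\ge\eps\|q\|\}$ tends to zero. Their mass on $B(0,\delta)$ is $O(\delta^h)$. Hence $\V(x)$ is an approximate tangent.

\emph{3.$\Rightarrow$4.} Let $E$ be one of the compact sets. By (D1), $\Gamma\setminus E$ has density zero at almost every point of $\Gamma\cap E$. At such points a Hausdorff tangent of $E$ is an approximate tangent of $\Gamma$.

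\emph{4.$\Rightarrow$\eqref{eq:concl}.} The density is $1$ by Proposition~\ref{prop:density}. Every element of $\Tan_h(\mu,x)$ is supported in $\V(x)$, so it equals $\Ch\llcorner\V(x)$ by (D3). This also shows that the four tangents agree.

\emph{4.$\Rightarrow$1. and 4.$\Rightarrow$2.} Write $\Sh\llcorner\Gamma=f\mu$ with $2^{-h}\le f\le1$. By \eqref{eq:concl} and (D2), $r^{-h}T_{x,r}(\Sh\llcorner\Gamma)\rightharpoonup f(x)\Ch\llcorner\V(x)$ for almost every $x$. Both items follow.

\emph{4.$\Rightarrow$3.} Take the sets $E$ of Proposition~\ref{prop:density}. At almost every $x\in E$ we have $r^{-h}T_{x,r}(\mu\llcorner E)\rightharpoonup\Ch\llcorner\V(x)$, so every point of $\V(x)$ is a limit of points of $\delta_{1/r}(x^{-1}E)$. By the uniform lower bound on $E$, every cluster point of these sets is in the support of the blow-up of $\mu$, which is $\V(x)$.
\end{proof}

\begin{remark}\label{rem:graphs}
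If the tangents are complemented, we may use only complemented subgroups $\V$ in the proof of Proposition~\ref{prop:density}, each with $\eps$ as small as we like. The sets $E$ are then intrinsic Lipschitz graphs, by \cite[Section 2.4]{AM}.
\end{remark}

\section{Two classes of tame subgroups}\label{sec:tame}

In this section $\V\in Gr(h)$ is fixed, and $C,c>0$ denote constants depending only on $\G$, $d$ and $\V$. We assume $\V\ne\G$, since $\G$ is trivially tame.

\subsection{Calibrated subgroups}

Choose a graded linear complement $\mathfrak n$ of $\mathfrak v$, and let $P:\mathfrak g\to\mathfrak n$ be the projection along $\mathfrak v$. For $\xi\in\mathfrak n$ and $\zeta\in\mathfrak v$, the $i$-th layer of $\log(\exp\xi\exp\zeta)$ is $\xi_i+\zeta_i$ plus a polynomial in the lower layers. Hence each $q\in\G$ is uniquely of the form $q=\exp(\pi(q))v$ with $\pi(q)\in\mathfrak n$ and $v\in\V$. The map $\pi$ is polynomial, commutes with dilations, and vanishes exactly on $\V$.

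\begin{lemma}\label{lem:model}
On an open set, let $F_0(q)=\sum_\alpha\psi_\alpha(q)\pi(v_\alpha q)$, where $v_\alpha\in\V$ and $\{\psi_\alpha\}$ is a finite $C^1$ partition of unity. Then $F_0(q)=0$ if and only if $q\in\V$, and $\ker dF_0=T_q\V$ at such points.
\end{lemma}

\begin{proof}
For $v\in\V$ we have $\pi(vq)=\pi(\exp\Ad_v\pi(q))$, and $\Ad_v-\mathrm{Id}$ raises layers. So if $q\notin\V$, the lowest non-zero layer of $\pi(q)$ is also the corresponding layer of every $\pi(v_\alpha q)$, hence of $F_0(q)$.

If $q\in\V$, all $\pi(v_\alpha q)$ vanish. In the left trivialization, $dF_0=\sum\psi_\alpha(q)P\Ad_{v_\alpha q}$. This map vanishes on $\mathfrak v$. On $\mathfrak n$ it is the identity plus a map that raises layers, so it is invertible there.
\end{proof}

\begin{proposition}\label{prop:cal}
Calibrated subgroups are tame.
\end{proposition}

\begin{proof}
Let $\omega$ be a closed left-invariant form restricting to a volume form on $\V$. Dilations commute with $d$, so after passing to a homogeneous component we may assume $\delta_r^*\omega=r^h\omega$. We bound $\Lambda_\V(\eps)$ for small $\eps$.

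Let $\{B(x_i,r_i)\}$ be an $\eps$-packing, and put $\ell(p)=\min_i(d(p,x_i)+r_i)$. This function is positive and $1$-Lipschitz, and $\ell(x_i)=r_i$. Take a smooth Whitney partition of unity $\{\varphi_\alpha\}$ on $\G$, with $\varphi_\alpha$ supported in $B(y_\alpha,\ell(y_\alpha)/10)$. Thus, for every $p$, at most $C$ supports meet $B(p,\ell(p)/2)$, and the functions $\varphi_\alpha(p\,\delta_{\ell(p)}\,\cdot)$ have $C^2$ norm at most $C$ on $B(0,1/2)$. Choose $z_\alpha\in\{0\}\cup\{x_i\}_i$ with $d(y_\alpha,z_\alpha)\le2\ell(y_\alpha)$, taking $z_\alpha=0$ whenever $\ell(y_\alpha)\ge1$. Define
\[
F(p)=\sum_\alpha\varphi_\alpha(p)\,\pi(z_\alpha^{-1}p),\qquad M=F^{-1}(0).
\]
Outside $B(0,10)$ we have $F=\pi$, so $M$ coincides with $\V$ there.

Fix $p$, write $\ell=\ell(p)$, and let $i$ attain the minimum defining $\ell(p)$. On the ball of radius $1/2$ around $\delta_{1/\ell}(x_i^{-1}p)\in B(0,1)$ we have
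\[
\delta_{1/\ell}F(x_i\delta_\ell q)=\sum_\alpha\varphi_\alpha(x_i\delta_\ell q)\,\pi(g_\alpha^{-1}q),\qquad g_\alpha=\delta_{1/\ell}(x_i^{-1}z_\alpha)\in C_\V(\eps)\cap B(0,C),
\]
with at most $C$ terms. Along any sequence of packings and points $p$ with $\eps\to0$, these maps subconverge locally in $C^1$ to a map as in Lemma~\ref{lem:model}. By the implicit function theorem, their zero sets converge locally in $C^1$ to $\V$.

It follows that, for $\eps$ small independently of the packing, $M$ is a properly embedded submanifold without boundary, of the same topological dimension as $\V$, on which $\omega$ never vanishes. Orient $M$ and $\V$ by $\omega$. The case $p=x_i$ of the same convergence gives
\[
\int_{M\cap B(x_i,r_i/4)}\omega\ge c\,r_i^h .
\]
The difference of the currents of integration over $M$ and $\V$ is a compactly supported cycle, and $\omega$ is exact because $\G$ is contractible. Therefore
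\[
c\sum_ir_i^h\le\int_{M\cap B(0,11)}\omega=\int_{\V\cap B(0,11)}\omega ,
\]
and Proposition~\ref{prop:01} applies.
\end{proof}

\begin{remark}\label{rem:examples}
Here are two examples of calibrated subgroups that are neither complemented nor Carnot.

(a) In the quaternionic Heisenberg group $V_1=\R^4$, and the differentials of the forms $\theta_1,\theta_2,\theta_3$ dual to $V_2$ span the self-dual $2$-forms. No plane in $V_1$ is abelian, since a non-zero simple bivector is never anti-self-dual. The graded subalgebras of codimension two are thus the spaces $W\oplus V_2$ with $\dim W=2$, and none has a complement. Choose an anti-self-dual form $\alpha$ with $\alpha|_W\ne0$. Then $\alpha\wedge\theta_1\wedge\theta_2\wedge\theta_3$ is closed and calibrates $\exp(W\oplus V_2)$.

(b) In the free step-three algebra on $X_1,X_2,X_3$, let $\mathfrak v=\mathrm{span}\{[X_1,X_2],[X_1,X_3]\}$. The degree-four part of the free Lie bracket is a vector-valued $2$-cocycle that is non-zero on $\mathfrak v$, so $\exp\mathfrak v$ is calibrated. A complement would contain $V_1$, and would then be the whole algebra.
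\end{remark}

\subsection{Carnot subgroups}

Assume now that
\[
V_1=W\oplus U,\qquad\mathfrak v=W\oplus[\mathfrak g,\mathfrak g],\qquad W\text{ generates }\mathfrak v .
\]
Fix a scalar product on $\mathfrak g$, and orthonormal bases $(e_i)$ of $W$ and $(Z_a)$ of $[\mathfrak g,\mathfrak g]$. Let $w:\G\to W$ and $u:\G\to U$ be the coordinate homomorphisms. An \emph{affine function} is a $U$-valued affine function of $w$. We will prove the following statement.

\begin{proposition}\label{prop:carnot}
There is $\eps>0$ such that, if $g:\G\to U$ is $\eps$-Lipschitz and vanishes outside $B(0,1)$, then $M=\{u=g\}$ has Hausdorff dimension at most $h$.
\end{proposition}

Write the left Maurer--Cartan form as $\Theta=dw+du+\theta$, with $\theta$ valued in $[\mathfrak g,\mathfrak g]$. Let $\omega$ be the wedge product of all the components of $dw$ and $\theta$. It need not be closed. A \emph{surface} is a submanifold $S$ of dimension $\dim\mathfrak v$ on which $\omega$ never vanishes. It carries the measure $\sigma=|\omega|$ and the frame $(X_i,T_a)$ dual to $(dw,\theta)$. We write $\nabla=(X_i)_i$, $T=(T_a)_a$, and $A=\nabla u$. For an affine function $a$, $\nabla a$ is its constant linear part and $Ta=0$. Under $\delta_r$ the measure $\sigma$ is multiplied by $r^h$, and $A$ is unchanged.

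\begin{lemma}\label{lem:var}
Let $\Phi(p)=p\exp\xi(p)$, with $\xi:S\to U$, be a diffeomorphism between surfaces $S$ and $S'$. Denote objects on $S'$ by primes. Assume that $|A|,|Tu|,|\xi|,|\nabla\xi|,|T\xi|$ are smaller than a suitable $c$, and put $R=|\xi|(|Tu|+|T\xi|)$. Then
\[
\Phi^*\omega=(1+O(R))\,\omega,\qquad A'\circ\Phi=A+\nabla\xi+O(R),\qquad|T\xi|\le|Tu|+C|T'u|\circ\Phi .
\]
Moreover, $\mathrm{div}_\sigma X_i=O(|Tu|)$ on $S$.
\end{lemma}

\begin{proof}
We have $w\circ\Phi=w$, $u\circ\Phi=u+\xi$, and
\[
\Phi^*\Theta=\Ad_{\exp(-\xi)}\Theta+\sum_{m\ge0}\frac{(-\mathrm{ad}\,\xi)^m}{(m+1)!}\,d\xi .
\]
Since $\Theta(T_a)=Z_a+T_au$, this gives
\[
\Phi^*\theta(T_a)=\Ad_{\exp(-\xi)}Z_a+O(R),\qquad\Phi^*\theta(X_i)=O(|\xi|).
\]
The map $\Ad_{\exp(-\xi)}$ has determinant $1$ on $[\mathfrak g,\mathfrak g]$, which proves the first formula. The field $X_i'$ is the image under $\Phi$ of $X_i+\sum_ac_{ia}T_a$, with $c_{ia}=O(|\xi|)$. Applying this field to $u+\xi$ proves the second formula. The vector $\Phi_*T_a$ lies in $\ker dw$, so it is a bounded combination of the $T_b'$. This proves the third.

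Finally, $dw$ vanishes on brackets of the frame. By the Maurer--Cartan equation, $\theta([X_i,T_a])=[e_i+X_iu,Z_a+T_au]$. The map $\mathrm{ad}(e_i+X_iu)$ is traceless on $[\mathfrak g,\mathfrak g]$, and the formula for the divergence follows.
\end{proof}

The assumption that $W$ generates $\mathfrak v$ enters only through the next lemma, a local $L^2$ form of Dorronsoro's inequality. For a $U$-valued function $\psi$ on $\V$ put
\[
\Omega_\psi(y,t)^2=t^{-h-2}\min_{a\text{ affine}}\int_{\V\cap B(y,t)}|\psi-a|^2\,d\sigma .
\]

\begin{lemma}\label{lem:dor}
There is $\eta=2^{-k_0}\in(0,1/100)$ such that, for every smooth $\psi$,
\[
\sum_{k\ge k_0}\int_{\V\cap B(0,2\eta)}\Omega_\psi(y,5\cdot2^{-k})^2\,d\sigma(y)\le C\int_{\V\cap B(0,1/10)}|\nabla\psi|^2\,d\sigma .
\]
\end{lemma}

\begin{proof}
In the Carnot group $\V$ we have Jerison's Poincar\'e inequality \cite{Jer},
\[
\min_{b\in U}\int_{B(y,t)}|f-b|^2\le Ct^2\int_{B(y,Ct)}|\nabla f|^2,
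\]
and Folland's estimate $\|\nabla^2f\|_2\le C\|Lf\|_2$ for $L=-\sum X_i^2$ \cite{Fol}.

First let $\psi$ have compact support, and put $\psi_t=e^{-t^2L}\psi$. Apply the Poincar\'e inequality to $\nabla\psi_t$, and then to $\psi_t$ minus a linear function of $w$. Integrating in $y$, we get
\[
\int_\V\Omega_\psi(y,5t)^2\,d\sigma(y)\le Ct^{-2}\|\psi-\psi_t\|_2^2+Ct^2\|L\psi_t\|_2^2 .
\]
For $\lambda\ge0$, the sum over dyadic $t$ of $t^{-2}(1-e^{-t^2\lambda})^2+t^2\lambda^2e^{-2t^2\lambda}$ is at most $C\lambda$. By the spectral theorem, the sum of the right-hand sides is at most $C\|\nabla\psi\|_2^2$.

For general $\psi$, subtract its mean on $\V\cap B(0,8\eta)$ and multiply by a cutoff supported there and equal to $1$ on $B(0,7\eta)$. For $\eta$ small, the Poincar\'e inequality bounds the gradient of the resulting function as required.
\end{proof}

\paragraph{Approximating surfaces.}
Let $g$ and $M$ be as in Proposition~\ref{prop:carnot}, and put $r_j=2^{-j}$ for $j\ge0$. We will fix a large integer $N>k_0$, and then take $\eps$ small depending on $N$. Constants that may depend on $N$ are written $C_N$; it is essential that $C$ and $c$ do not.

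Call a smooth map $G:\G\to U$, and the set $S=\{u=G\}$, \emph{admissible at scale $r$} if $|G-g|\le C\eps r$ and, for all $p$, the map $r^{-1}(G(p\,\delta_r\,\cdot)-G(p))$ has $C^3$ norm at most $C\eps$ on $B(0,1)$. The derivative bounds then hold at all smaller scales too. Admissible sets have the following properties.
\begin{itemize}
\item[(S1)] For $p\in S$ and $t\le r$, the set $\delta_{1/t}(p^{-1}S)$ coincides in $B(0,100)$ with a graph $\{y\exp\phi(y):y\in\V\}$, where $\phi$ is $U$-valued and $O(\eps)$ in $C^3$. In particular $S$ is a surface, $|A|\le C\eps$, and $ct^h\le\sigma(S\cap B(p,t))\le Ct^h$.
\item[(S2)] Every point of $S$ is within $C\eps r$ of $M$, and conversely.
\item[(S3)] If $S'$ is admissible at a scale in $[2^{-N}r,r]$, there is a diffeomorphism $\Phi(p)=p\exp\xi(p)$ from $S$ onto $S'$. After rescaling to $r=1$, it satisfies $|\xi|+|\nabla\xi|+|T\xi|\le C_N\eps$.
\end{itemize}
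Properties (S1) and (S3) follow from the implicit function theorem. In (S3), $\xi(p)$ is the unique small solution of $u(p)+\xi=G'(p\exp\xi)$, and the inverse of $\Phi$ is obtained by exchanging $S$ and $S'$. For (S2), solve $\xi=g(p\exp\xi)-u(p)$, or the same equation with $G$, by Brouwer's theorem in a ball $\{|\xi|\le C\eps r\}$.

For each $j$, take a smooth partition of unity $\{\varphi_{j,\alpha}\}_\alpha$ on $\G$ with supports in balls $B(y_{j,\alpha},r_j/100)$, with bounded overlap and the usual rescaled derivative bounds. The map $\sum_\alpha\varphi_{j,\alpha}\,g(y_{j,\alpha})$ defines an admissible surface $S_j$ at scale $r_j$. We use these surfaces only to put measures on $M$.

By (S3) with $N=1$ and Lemma~\ref{lem:var}, the maps $S_j\to S_{j+1}$ move points by at most $C\eps r_j$ and have Jacobian $1+O(\eps)$. Their infinite compositions are continuous maps $S_j\to M$ that move points by at most $C\eps r_j$. Let $\mu_j$ be the image of $\sigma|_{S_j}$ under this map. For small $\eps$ the following hold.
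\begin{itemize}
\item[(M1)] $\mu_i\le2\mu_j$ whenever $|i-j|\le N$.
\item[(M2)] For $p\in M$, $10^{-3}r_j\le t\le10r_j$ and $a$ affine,
\[
c\sup_{B(p,10r_j)}|a|^2\le r_j^{-h}\int_{B(p,t)}|a|^2\,d\mu_j\le C\sup_{B(p,10r_j)}|a|^2 .
\]
The same holds for $\sigma|_S$, if $S$ is admissible at scale $r_j$. In particular these balls have measure comparable to $r_j^h$.
\end{itemize}
Indeed, (M1) follows from the Jacobian bound. For (M2), note that after translation and rescaling the measures converge to $\sigma|_\V$ as $\eps\to0$, by (S1) and (S2).

For $p\in M$ define
\[
\beta_j(p)^2=r_j^{-h-2}\min_{a\text{ affine}}\int_{B(p,r_j)}|u-a|^2\,d\mu_j,\qquad b_j^2=\int\beta_j^2\,d\mu_j,
\]
and let $a_{p,j}$ be the minimizer. Since $u=g$ on $M$, we have $\beta_j\le C\eps$, and $\beta_j=0$ outside $B(0,2)$. By (M1) and (M2),
\begin{equation}\label{eq:aa}
\sup_{B(p,r_j)}|a_{p,j+1}-a_{p,j}|\le Cr_j\beta_j(p).
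\end{equation}

We now build surfaces whose curvature is controlled by $\beta_j$. If $\dist(y_{j,\alpha},M)\le r_j/4$, pick a nearest point $p_\alpha\in M$, and let $a_\alpha$ be the best affine approximation of $u$ in $L^2(B(p_\alpha,r_j/4),\mu_j)$. Otherwise let $a_\alpha$ be the constant $g(y_{j,\alpha})$. Put
\[
G_j=\sum_\alpha\varphi_{j,\alpha}\,a_\alpha,\qquad M_j=\{u=G_j\}.
\]
By (M2), $M_j$ is admissible at scale $r_j$. It coincides with $\V$ outside $B(0,2)$. If $p\in M$ and the support of $\varphi_{j,\alpha}$ meets $B(p,r_j/5)$, then $B(p_\alpha,r_j/4)\subseteq B(p,r_j)$. Hence (M2) gives
\begin{equation}\label{eq:Gj}
\big\|r_j^{-1}(G_j-a_{p,j})(p\,\delta_{r_j}\,\cdot)\big\|_{C^2(B(0,1/5))}\le C\beta_j(p).
\end{equation}

Define the area and the energy
\[
\mathcal V_j=\sigma(M_j\cap B(0,4)),\qquad\mathcal E_j=\int_{M_j}|A|^2\,d\sigma .
\]
By (S1) and (S2), an $r_j$-separated subset of $M\cap B(0,2)$ has at most $Cr_j^{-h}\mathcal V_j$ points. Consequently
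\begin{equation}\label{eq:crude}
\mathcal E_j+b_j^2\le C\eps^2\mathcal V_j\quad\text{for all }j,\qquad\qquad\mathcal V_j\le C_N\quad\text{for }j\le N .
\end{equation}

\begin{lemma}\label{lem:block}
Let $J=j+N$ and $\bar b_j^2=\sum_{i=j}^J2^{j-i}b_i^2$. Then
\begin{equation}\label{eq:block}
|\mathcal V_J-\mathcal V_j|\le C_N\bar b_j^2,\qquad\mathcal E_J-\mathcal E_j\ge c\sum_{i=j+k_0}^Jb_i^2-C(\bar b_j^2+b_J^2).
\end{equation}
\end{lemma}

\begin{proof}
All terms have the same homogeneity, so we rescale to have $r_j=1$ and $r_i=2^{j-i}$. Let $S=M_j$ and $S'=M_J$. Let $\Phi$ and $\xi$ be given by (S3), and $R$ by Lemma~\ref{lem:var}. The function $\xi$ has compact support, and $\Phi$ matches the regions defining $\mathcal V_j$ and $\mathcal V_J$. Norms are taken in $L^2(S,\sigma)$.

\emph{Step 1: size of the displacement.} Since $u=G_j$ on $S$ and $u=G_J$ on $S'$, \eqref{eq:Gj} gives, for $p\in M$,
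\begin{equation}\label{eq:curv}
\begin{aligned}
|A-\nabla a_{p,j}|+|\nabla A|+|Tu|&\le C\beta_j(p)&&\text{on }S\cap B(p,1/5),\\
|T'u|&\le C_N\beta_J(p)&&\text{on }S'\cap B(p,r_J/5).
\end{aligned}
\end{equation}
Let $q\in S$ and $p\in M$ satisfy $d(p,q)\le r_J/100$. We have $\xi(q)=G_J(\Phi(q))-G_j(q)$, and affine functions take the same value at $q$ and at $\Phi(q)$. So \eqref{eq:aa} and \eqref{eq:Gj} give
\[
|\xi(q)|\le C\sum_{i=j}^J2^{j-i}\beta_i(p).
\]
Square these pointwise bounds, average over $p\in B(q,r_J/100)$ with respect to $\mu_j$, and integrate over $q\in S$. By (S1), (S2), (M1) and (M2) we have $\mu_j(B(q,r_J/100))\ge cr_J^h$ and $\sigma(S\cap B(p,r_J/100))\le Cr_J^h$. Hence Fubini's theorem yields
\begin{equation}\label{eq:L2}
\|\nabla A\|+\|Tu\|\le Cb_j,\qquad\|\xi\|\le C\bar b_j,\qquad\|T'u\circ\Phi\|\le C_Nb_J .
\end{equation}
By Lemma~\ref{lem:var}, $\|T\xi\|\le C_N\bar b_j$, so $\int_SR\,d\sigma\le C_N\bar b_j^2$. The formula for $\Phi^*\omega$ now gives the first estimate in \eqref{eq:block}.

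\emph{Step 2: the energy.} Put $D=\|\nabla\xi\|^2$. Since $|A|+|\nabla\xi|+R\le C_N\eps$, Lemma~\ref{lem:var} gives
\[
\mathcal E_J-\mathcal E_j\ge D+2\int_S\langle A,\nabla\xi\rangle\,d\sigma-C_N\eps\int_SR\,d\sigma .
\]
Integrate by parts, using the formula for $\mathrm{div}_\sigma X_i$. The middle term is at most $C(\|\nabla A\|+\|Tu\|)\|\xi\|\le C\bar b_j^2$ in absolute value. So, for small $\eps$,
\[
\mathcal E_J-\mathcal E_j\ge D-C\bar b_j^2 .
\]
It remains to prove
\begin{equation}\label{eq:goal}
\sum_{i=j+k_0}^Jb_i^2\le C(D+b_j^2+b_J^2).
\end{equation}

\emph{Step 3: a flat chart.} Fix $p_0\in M$ and translate it to $0$. In $B(0,1)$, the surface $S'$ is the image of $\Psi(y)=y\exp\phi(y)$, $y\in\V$, where $\phi$ has $C^1$ norm at most $C_N\eps$. Note that $u\circ\Psi=\phi$ and $w\circ\Psi=w$. Put $\psi=\phi-a_{p_0,j}$.

For $y\in\V\cap B(0,1/10)$, write $\Psi(y)=\Phi(q)$ with $q\in S\cap B(0,1/5)$. Apply Lemma~\ref{lem:var} to both $\Psi$ and $\Phi$ to express $A'(\Psi(y))$ in two ways. Together with \eqref{eq:curv}, this gives
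\[
|\nabla\psi(y)|\le C\beta_j(p_0)+|\nabla\xi(q)|+C_N\eps\,|T'u(\Phi(q))| .
\]
Both maps have Jacobian close to $1$. Therefore $\int_{\V\cap B(0,1/10)}|\nabla\psi|^2\,d\sigma\le CI(p_0)$, where
\[
I(p_0):=\beta_j(p_0)^2+\int_{S\cap B(p_0,1/5)}\big(|\nabla\xi|^2+C_N\eps^2|T'u\circ\Phi|^2\big)\,d\sigma .
\]
By Fubini's theorem and \eqref{eq:L2}, for small $\eps$,
\begin{equation}\label{eq:I}
\int I\,d\mu_j\le C(D+b_j^2+b_J^2).
\end{equation}

\emph{Step 4: comparison of $\beta$ and $\Omega$.} Let $a$ be affine, $p'\in M$, and $B'=B(p',r_J/5)$. Write $u-a=(u-a_{p',J})+(a_{p',J}-a)$. Apply (M2) to the second summand, for both $\mu_J$ and $\sigma|_{S'}$, and use \eqref{eq:Gj} on $S'$. We obtain
\[
\int_{B'}|u-a|^2\,d\mu_J\le Cr_J^{h+2}\beta_J(p')^2+C\int_{S'\cap B'}|u-a|^2\,d\sigma .
\]
Let $p\in M\cap B(p_0,\eta)$ and $j+k_0\le i\le J$. Integrate the last inequality over $p'\in B(p,2r_i)$ with respect to $r_J^{-h}\mu_J$. This gives
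\[
\int_{B(p,r_i)}|u-a|^2\,d\mu_i\le Cr_J^2\int_{B(p,2r_i)}\beta_J^2\,d\mu_J+C\int_{S'\cap B(p,3r_i)}|u-a|^2\,d\sigma .
\]
For $y\in\V\cap B(p,r_i)$ we have $S'\cap B(p,3r_i)\subseteq\Psi(\V\cap B(y,5r_i))$. These $y$ form a set of measure at least $cr_i^h$, because $\dist(p,\V)\le C\eps$. Minimizing in $a$ and averaging in $y$, we find
\[
\beta_i(p)^2\le Cr_i^{-h}\int_{\V\cap B(p,r_i)}\Omega_\psi(y,5r_i)^2\,d\sigma(y)+C4^{i-J}r_i^{-h}\int_{B(p,2r_i)}\beta_J^2\,d\mu_J .
\]
Integrate in $p$, sum over $i$, and apply Lemma~\ref{lem:dor} with Step 3:
\[
\sum_{i=j+k_0}^J\int_{B(p_0,\eta)}\beta_i^2\,d\mu_i\le CI(p_0)+C\int_{B(p_0,1)}\beta_J^2\,d\mu_J .
\]
Integrating in $p_0$ with respect to $\mu_j$ and using \eqref{eq:I} proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:carnot}]
Fix $m\ge N$, and put $\mathcal V^*=\max_{i\le m+N}\mathcal V_i<\infty$ and $\Sigma=\sum_{i\le m+N}b_i^2$. Sum the second estimate in \eqref{eq:block} over $0\le j\le m$. The left side telescopes, and it is at most $CN\eps^2\mathcal V^*$ by \eqref{eq:crude}. On the right, the negative terms add up to at most $C\Sigma$. Each $b_i^2$ with $N\le i\le m$ occurs $N-k_0+1$ times in the positive sums, and the other $2N$ terms of $\Sigma$ are bounded by \eqref{eq:crude}. Thus
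\[
\big(c(N-k_0)-C\big)\Sigma\le C_N\eps^2\mathcal V^* .
\]
Fix $N$ so that the factor on the left is at least $1$. The first estimate in \eqref{eq:block} and \eqref{eq:crude} then give
\[
\mathcal V^*\le C_N+C_N\Sigma\le C_N+C_N\eps^2\mathcal V^* .
\]
For small $\eps$, this bounds $\mathcal V^*$ independently of $m$. So $r_j$-separated subsets of $M\cap B(0,2)$ have at most $C_Nr_j^{-h}$ points, for every $j$. The rest of $M$ lies in $\V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
(i) By Proposition~\ref{prop:cal}, we only need to calibrate a subgroup with a complement $\exp\mathfrak l$. Let $\omega$ be the wedge product of a graded basis of the annihilator of $\mathfrak l$. It is non-zero on $\V$ and homogeneous of degree $h$. Since $\mathfrak l$ is a subalgebra, $d\omega=\chi\wedge\omega$ for a left-invariant $1$-form $\chi$. The left side is homogeneous of degree $h$, while all components of the right side have larger degree. Hence $d\omega=0$.

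(ii) Let $K$ be a $C_\V(\eps)$-set. To bound its dimension we may assume $0\in K\subseteq B(0,1/2)$. Since $|u(q)|\le C\dist(q,\V)$, the map equal to $u$ on $K$ and to $0$ outside $B(0,1)$ is $C\eps$-Lipschitz. Extend it, one component at a time, to a $C\eps$-Lipschitz map $g$ on $\G$. Then $K\subseteq\{u=g\}$, and Proposition~\ref{prop:carnot} applies for small $\eps$.

(iii) Let $\mathfrak i$ be a linear complement of $\mathfrak v\cap V_2$ in $V_2$. It is a central ideal. The quotient map $\rho:\G\to\G/\exp\mathfrak i$ is Lipschitz, and it is injective on $\V$, so $\|\rho(v)\|\ge c\|v\|$ there. For small $\eps$ it therefore maps each $C_\V(\eps)$-set in a bi-Lipschitz way onto a $C_{\rho(\V)}(C\eps)$-set. The subgroup $\rho(\V)$ is tame by (ii), hence so is $\V$.
\end{proof}

\section{Counterexamples and Heisenberg groups}\label{sec:examples}

Theorem~\ref{thm:counter} and the negative part of Corollary~\ref{cor:heis} come from one construction.

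\begin{proposition}\label{prop:ex}
Let $X\in V_a$ and $Y\in V_b$, and suppose that $Z=[X,Y]\ne0$ commutes with $X$ and $Y$. Let $\mathfrak v'$ be a graded subalgebra that commutes with $X$ and $Y$ and does not contain $Z$. Then $\V=\exp(\mathfrak v'\oplus\R Z)$ has the property stated in Theorem~\ref{thm:counter}. In particular, $\V$ is not tame.
\end{proposition}

\begin{proof}
Put $s=a+b$ and $\V'=\exp\mathfrak v'$, and let $h$ be the Hausdorff dimension of $\V$. Choose numbers $L_n\ge1$ with
\[
L_0=1,\qquad L_n-L_{n-1}\to0,\qquad\liminf L_n=1,\qquad\limsup L_n=1/\vartheta\in(1,\infty].
\]

\emph{Step 1: a curve whose vertical speed depends on the scale.} For $k\ge1$, choose $c_k,c_k'\to0$ with $c_kc_k'/2=m_k:=L_{k-1}-L_k$. Put
\[
p_k(t)=c_k2^{-ka/s}\cos(2^kt),\qquad q_k(t)=c_k'2^{-kb/s}\sin(2^kt),
\]
and let $P_k,Q_k$ be their sup norms. The function $p_j\dot q_k$ has mean $m_k$ if $j=k$, and mean zero otherwise. Its non-zero frequencies have size at least $2^{k-1}$. Hence the mean-zero primitive $z_{jk}$ of $p_j\dot q_k-\delta_{jk}m_k$ satisfies $|z_{jk}|\le CP_jQ_k$. Define
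\[
x=\sum_jp_j,\qquad y=\sum_kq_k,\qquad z(t)=t+\sum_{j,k}z_{jk}(t),\qquad\gamma=\exp(zZ)\exp(yY)\exp(xX).
\]
Write $\Delta$ for increments from $t$ to $t+\tau$. Then
\[
\gamma(t)^{-1}\gamma(t+\tau)=\exp(\zeta Z)\exp(\Delta y\,Y)\exp(\Delta x\,X),\qquad\zeta=\Delta z-x(t)\Delta y .
\]
We claim that, uniformly in $t$, for $2^{-n-1}<|\tau|\le2^{-n}$ and $n\to\infty$,
\begin{equation}\label{eq:incr}
\Delta x=o(|\tau|^{a/s}),\qquad\Delta y=o(|\tau|^{b/s}),\qquad\zeta=(L_n+o(1))\,\tau .
\end{equation}

Put $\tilde P_j=P_j\min\{1,2^j|\tau|\}$ and $\tilde Q_k=Q_k\min\{1,2^k|\tau|\}$. Since $0<a,b<s$ and $c_k,c_k'\to0$, we have $\sum\tilde P_j=o(|\tau|^{a/s})$ and $\sum\tilde Q_k=o(|\tau|^{b/s})$. This proves the first two estimates. Next, $\zeta=\tau+\sum_{j,k}\zeta_{jk}$, where
\[
\zeta_{jk}=\Delta z_{jk}-p_j(t)\Delta q_k=\int_t^{t+\tau}(p_j-p_j(t))\,\dot q_k-\delta_{jk}m_k\tau .
\]
If $j,k>n$, the first expression is $O(\tilde P_j\tilde Q_k)$. If $k\le n$, the integral is $O(\tilde P_j\tilde Q_k)$ directly. If $j\le n<k$, the same bound for the integral follows after integrating by parts. Thus $\zeta=\tau(1-\sum_{k\le n}m_k)+o(\tau)$, which completes the proof of \eqref{eq:incr}.

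\emph{Step 2: blow-ups.} Fix a small $\tau_0>0$, and let $D=\{v\in\V':\|v\|<1\}$. Put
\[
\Psi(v,t)=v\gamma(t),\qquad\Gamma=\Psi(D\times(0,\tau_0)).
\]
The set $\Gamma$ is $\sigma$-compact. Let $m$ be the Haar measure on $\V'\times\R$ corresponding to $\Ch\llcorner\V$ under $(v',\lambda)\mapsto v'\exp(\lambda Z)$. Let $\nu$ be the image under $\Psi$ of its restriction to $D\times(0,\tau_0)$.

For small $r$, let $n(r)$ be the largest $n$ with $2^{-n}L_n\ge r^s$, and put $\tau_r=r^s/L_{n(r)}$. Then $2^{-n(r)-2}<\tau_r\le2^{-n(r)}$, and $n(r)$ takes all large values as $r\to0$. Fix $p=\Psi(v,t)$ with $(v,t)\in D\times(0,\tau_0)$. Taking increments with $\tau=\lambda\tau_r$, we have
\[
\begin{aligned}
\Psi_r(v',\lambda)&:=\delta_{1/r}\big(p^{-1}\Psi(v\delta_rv',t+\lambda\tau_r)\big)\\
&\phantom{:}=v'\exp(r^{-s}\zeta Z)\exp(r^{-b}\Delta y\,Y)\exp(r^{-a}\Delta x\,X).
\end{aligned}
\]
The domains of these maps exhaust $\V'\times\R$. The index $n$ associated with $\tau$ in \eqref{eq:incr} satisfies $|n-n(r)|\le2+\big|\log_2|\lambda|\big|$. Since $L_n-L_{n-1}\to0$, \eqref{eq:incr} shows that $\Psi_r(v',\lambda)\to v'\exp(\lambda Z)$ locally uniformly.

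The maps $\Psi_r$ are also uniformly proper. Indeed, $\mathfrak v'\cap\mathrm{span}\{X,Y,Z\}=\{0\}$, so by homogeneity $\|\Psi_r\|\ge c(\|v'\|+|r^{-s}\zeta|^{1/s})$. If $\tau_0$ is small, then $|\zeta|\ge L_n|\tau|/2$, and consecutive $L_n$ in the relevant range have ratio between $2^{-1/2}$ and $2^{1/2}$. Hence $|r^{-s}\zeta|\ge c|\lambda|^{1/2}$ for $|\lambda|\ge1$.

It follows that $\V$ is the Hausdorff tangent of $\Gamma$ at $p$. Moreover $T_{p,r}\nu=r^{h-s}\tau_r(\Psi_r)_*m$, with $m$ restricted to the domain of $\Psi_r$, so
\[
L_{n(r)}\,r^{-h}\,T_{p,r}\nu\rightharpoonup\Ch\llcorner\V .
\]
By (D3), spheres centered at $0$ are null for the limit, and so $L_{n(r)}r^{-h}\nu(B(p,r))\to1$. At every point of $\Gamma$, then, $\nu$ has upper density $1$, lower density $\vartheta$, and the stated tangent measures. By (D1), $\nu=\Ch\llcorner\Gamma$. Finally, $\V$ cannot be tame, by Theorem~\ref{thm:main}.
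\end{proof}

The measure $\nu$ satisfies the hypothesis of (D2), so $\Sh\llcorner\Gamma$ has the same tangent measures almost everywhere. Also, $\Gamma$ is a countable union of images under $\Psi$ of products of closed balls and intervals, whose boundaries are $m$-null. This justifies the comments after Theorem~\ref{thm:counter}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The step $\kappa$ is at least $2$, so there are $X\in V_1$ and $Y\in V_{\kappa-1}$ with $Z=[X,Y]\ne0$. The vector $Z$ is central. Apply Proposition~\ref{prop:ex} with $\mathfrak v'=\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heis}]
A graded subalgebra of the Heisenberg algebra is either an isotropic subspace of $V_1$, or of the form $W\oplus V_2$ with $W\subseteq V_1$. In the first case it is complemented, hence tame. Consider the second case.

If $W$ is not isotropic, then $\V$ is a Carnot subgroup containing the center, and it is tame by Theorem~\ref{thm:tame}(ii). If $W$ is Lagrangian, a transversal Lagrangian subspace is a complement, so $\V$ is tame again.

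There remains the case where $W$ is isotropic and $\dim W<n$. This means exactly that $\V$ is vertical, abelian, and of topological dimension at most $n$. The symplectic orthogonal of $W$ has dimension larger than $n$, so it contains $X,Y$ with $[X,Y]\ne0$. Proposition~\ref{prop:ex} applies with $\mathfrak v'=W$.
\end{proof}

\end{document}
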